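\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,tikz}
\usepackage[margin=3cm]{geometry}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{uthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\vphi}{\varphi}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pr}{pr}

\begin{document}

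\title[Curves with constrained curvature via convexity]
{Components of spaces of curves with constrained curvature:
a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a complete flat surface. Saldanha and Z\"uhlke classified the
components of the space of curves on $S$ with prescribed initial and final
unit tangent vectors and with curvature in a given open interval. We give a
short proof of their theorem, including its contractibility assertions. The
proof rests on one observation: once the direction of a plane curve is fixed
as a function of time, the admissible speeds form a convex set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Points and vectors of the plane are written as complex numbers, and
$\gen{\ ,\ }$ is the Euclidean inner product. Fix $r\in\{2,3,\dots,\infty\}$.
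The velocity of a regular $C^r$ curve $\ga\colon[0,1]\to\C$ has the form
\[
  \dot\ga=\sigma e^{i\theta},
\]
where the \emph{speed} $\sigma>0$ and the \emph{argument} $\theta$ are of class
$C^{r-1}$. Then $\ga$ has \emph{curvature} $\dot\theta/\sigma$ and \emph{total
turning} $\theta(1)-\theta(0)$, and its \emph{frame} at time $t$ is
$(\ga(t),e^{i\theta(t)})$.

\begin{defn}
Let $-\infty\le\ka_1<\ka_2\le+\infty$ and $P=(p,w)$, $Q=(q,z)\in\C\times\Ss^1$.
The regular $C^r$ curves with initial frame $P$, final frame $Q$ and curvature
in $(\ka_1,\ka_2)$ form a space $\sC_{\ka_1}^{\ka_2}(P,Q)$, with the $C^r$
topology. If $e^{i\theta_1}=z\bar w$, those of total turning $\theta_1$ form a
closed and open subspace $\sC_{\ka_1}^{\ka_2}(P,Q;\theta_1)$.
\end{defn}

In the absence of curvature bounds these subspaces are connected, by the work
of Whitney \cite{Whitney} and Smale \cite{Smale}. Dubins \cite{Dubins61} found
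that bounds can disconnect them: if the curvature is bounded by $1$, a short
line segment cannot be deformed into the same segment with an eight attached.
Here \emph{attaching an eight} to a curve means inserting, at one of its
points, a closed curve of total turning zero, in such a way that the result
belongs to the same space.

The complete answer is due to Saldanha and Z\"uhlke \cite{SZ1}. Following them,
call $\ga$ (or $\theta$) \emph{condensed}, \emph{critical} or \emph{diffuse}
when the \emph{amplitude} $\omega(\theta)=\max\theta-\min\theta$ is,
respectively, less than, equal to or greater than $\pi$. If $\ka_1<0<\ka_2$ and
at least one bound is finite, put $\rho_j=1/\ka_j$ and
\[
  \hat q=\tfrac{2}{\rho_2-\rho_1}\,\bar w
  \big[(q-p)+\tfrac i2(\rho_1+\rho_2)(z-w)\big].
\]
For $0\le\theta_1<\pi$, let $R(\theta_1)$ be the set of points
$ie^{i\theta_1}-i+de^{i\vphi}$ with
\[
  \theta_1-\tfrac\pi2<\vphi<\tfrac\pi2
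  \quad\text{and}\quad
  4\max\{\sin\vphi,\,\sin(\theta_1-\vphi)\}<d\le4,
\]
and let $R(-\theta_1)$ be its complex conjugate. This is the region of
\cite[Figure~1]{SZ1} in polar coordinates; see Figure~\ref{F:region}. We write
$\E$ for the separable Hilbert space, $\approx$ for homeomorphism, and
$0\cdot(\pm\infty)=0$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\fill[gray!30] (0.5,0.134) arc (-60:90:2) arc (90:-60:4) arc (-60:90:2) -- cycle;
\draw[dashed] (1.5,-3.598) arc (-60:90:2) arc (-60:90:2);
\draw[thick] (1.5,-3.598) arc (-60:90:4);
\fill (-0.5,-0.134) circle (2pt) node[left] {\small$iz-i$};
\fill (-0.5,1.866) circle (2pt) node[left] {\small$i+iz$};
\fill (0.5,-1.866) circle (2pt) node[left] {\small$-i-iz$};
\end{tikzpicture}
\caption{$R(\theta_1)$ for $\theta_1=\pi/6$, with $z=e^{i\theta_1}$. The solid
arc has center $iz-i$ and radius $4$. The dashed arcs, which are excluded, have
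centers $\pm(i+iz)$ and radius $2$.}
\label{F:region}
\end{figure}

\begin{uthm}[Saldanha--Z\"uhlke]
Let $\sM=\sC_{\ka_1}^{\ka_2}(P,Q;\theta_1)$, and let $\sU_c,\sU_d\subset\sM$ be
the sets of condensed and of diffuse curves.
\begin{enumerate}
\item[(a)] If $\ka_1\ka_2\ge0$, then $\sM$ is empty or $\sM\approx\E$. The
second alternative holds for infinitely many $\theta_1$.
\item[(b)] If $\ka_1\ka_2<0$, and either $|\theta_1|\ge\pi$ or both bounds are
infinite, then $\sM\approx\E$.
\item[(c)] In the remaining case $\sU_d\approx\E$, the set $\sU_c$ is empty or
homeomorphic to $\E$, and the following conditions are equivalent:
  \begin{enumerate}
  \item[(i)] $\sM$ is disconnected.
  \item[(ii)] $\hat q\in R(\theta_1)$.
  \item[(iii)] $\sM$ contains a condensed curve and no critical curve.
  \item[(iv)] $\sU_c\neq\emptyset$, and no path in $\sM$ joins $\sU_c$ to $\sU_d$.
  \item[(v)] Some component of $\sM$ consists of embedded curves.
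  \item[(vi)] Attaching an eight to some curve of $\sM$ changes its component.
  \end{enumerate}
When they hold, the components of $\sM$ are $\sU_c$ and $\sU_d$.
\end{enumerate}
\end{uthm}

Since $R(0)\cap\R=(0,4]$, part (c) contains Dubins' threshold $4$ for the
length of the segment.

Our purpose is to give a short proof of this theorem. For fixed $\theta$, the
endpoint condition is a linear equation in $\sigma$ and the curvature bounds
are linear inequalities. The speed can therefore be forgotten, leaving an open
set $\Om$ of functions $\theta$. When $\ka_1\ka_2<0$, a function belongs to
$\Om$ exactly when a certain vector lies in the open cone spanned by the
directions $e^{i\theta(t)}$. For diffuse $\theta$ that cone is the whole plane,
so no condition remains.

\subsection*{Outline of the sections}
The speed is eliminated in \S\ref{S:plane}, and $\Om$ is described in
\S\ref{S:realizable}. Explicit contractions of its condensed and diffuse parts
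are given in \S\ref{S:condensed} and \S\ref{S:diffuse}. In \S\ref{S:critical}
we see how these parts meet and find the region $R(\theta_1)$. Parts (b) and
(c) are deduced in \S\ref{S:components}, and part (a) in \S\ref{S:convex}.
Flat surfaces are treated in \S\ref{S:flat}. In \S\ref{S:final} the theorem is
transferred to the spaces of curves with $L^2$ curvature used in \cite{SZ1}.
No result of \cite{SZ1} is assumed.

\subsection*{Related work}
The original proof in \cite{SZ1} passes to spaces of curves with discontinuous
curvature. It contracts $\sU_c$ by an area-preserving truncation of slope
functions. For $\sU_d$ it grafts segments onto the curves, turns the segments
into eights by Dubins' theorem, spreads the eights, and applies Smale's
theorem. Curves near a critical curve require further surgery. None of these
steps is needed below. We do borrow from \cite{SZ1} the division by amplitude
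and the comparison with extremal curves along supporting lines
(\S\ref{S:critical}). The substitution \eqref{E:slack} is a form of their
normal translation, and increasing $\sigma$ plays the role of their grafting.

Ayala and Rubinstein \cite{AR} counted the components for curvature in $[-1,1]$
by a different method, which begins by replacing short pieces of a curve with
the arc--segment--arc paths of \cite{Dubins57}. Such paths also underlie
\S\ref{S:condensed}, where we imitate the classical contraction of a path space
that straightens longer and longer initial pieces.

Lemma~\ref{L:cone}, on curves with prescribed tangent directions, is classical.
It goes back to Fenchel \cite{Fenchel} and is basic to convex integration
\cite{Gromov}. Patching convex coefficients by a partition of unity, as in
Lemma~\ref{L:section}, is also standard; see \cite[\S4]{GR} for a recent
instance. For locally convex curves, convexity in the radius of curvature is
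used in \cite[\S7]{SZ1}, through a parametrization that appears in
\cite{Little} and is credited there to Pohl. What seems to be new here is the
use of convexity in the speed, under two-sided curvature bounds, to reduce the
whole classification to the criterion of Proposition~\ref{P:criterion}.

\section{Spaces of plane curves}\label{S:plane}

After a Euclidean motion, which does not change $\hat q$, we may assume that
$P=(0,1)$, so that $z=e^{i\theta_1}$. Then $\sM$ is an open subset of the closed
affine subspace of $C^r([0,1],\C)$ defined by $\ga(0)=0$, $\ga(1)=q$,
$\dot\ga(0)\in\R$ and $\dot\ga(1)\in\R z$. In particular, its components are
path components. The following general fact is the only outside result needed
for the theorem; see \cite[Theorem~15]{Palais} and
\cite[Corollary~3]{Henderson}.

\begin{thm}[Palais, Henderson]\label{T:PH}
A weakly contractible, separable, metrizable manifold modeled on an
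infinite-dimensional separable Fr\'echet space is homeomorphic to $\E$.
\end{thm}

Let $\Theta$ be the affine space of $C^{r-1}$ functions $\theta\colon[0,1]\to\R$
with $\theta(0)=0$ and $\theta(1)=\theta_1$. The map
$\ga\mapsto(\theta,\sigma)$ is a homeomorphism from $\sM$ onto the set of pairs
in $\Theta\times C^{r-1}[0,1]$ satisfying
\begin{equation}\label{E:system}
  \sigma>0,\qquad \ka_1\sigma<\dot\theta<\ka_2\sigma,\qquad
  \int_0^1\sigma e^{i\theta}\,dt=q.
\end{equation}
For each $\theta$, the solutions $\sigma$ form a convex set.

\begin{defn}
A function $\theta\in\Theta$ is \emph{realizable} if it is not constant and
\eqref{E:system} has a continuous solution $\sigma$. The realizable functions
form the set $\Om$. Its condensed and diffuse elements form $\Om_c$ and $\Om_d$.
\end{defn}

\begin{lem}\label{L:section}
The set $\Om$ is open in $\Theta$, and there is a continuous map
$\Om\to C^{r-1}[0,1]$, $\theta\mapsto\sigma_\theta$, such that every pair
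$(\theta,\sigma_\theta)$ satisfies \eqref{E:system}.
\end{lem}

\begin{proof}
Let $\eta\in\Om$, with continuous solution $\sigma_0$. Since $\eta$ is not
constant, $\cos\eta$ and $\sin\eta$ span a plane $B\subset C^{r-1}[0,1]$.
Consider the linear map $B\to\C$, $b\mapsto\int_0^1be^{i\theta}\,dt$. For
$\theta=\eta$ its matrix is the Gram matrix of these two functions, so it is
invertible for all $\theta$ near $\eta$. Fix a smooth $\sigma_1$ uniformly close
to $\sigma_0$. For $\theta$ near $\eta$ there is a unique $b_\theta\in B$ with
$\int_0^1(\sigma_1+b_\theta)e^{i\theta}\,dt=q$. It is continuous in $\theta$ and
uniformly small, so $\sigma_1+b_\theta$ also satisfies the strict inequalities
in \eqref{E:system}. This proves the lemma near $\eta$. By convexity, these
local solutions can be combined using a partition of unity on the metrizable
space $\Om$.
\end{proof}

\begin{prop}\label{P:reduction}
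Let $\sO\subset\Theta$ be open, and let $\sM_\sO\subset\sM$ consist of the
curves with argument in $\sO$. Then $\sM_\sO$ is nonempty if and only if
$\sO\cap\Om$ is. If $\sO\cap\Om$ is connected, then so is $\sM_\sO$. If
$\sO\cap\Om$ is contractible, then $\sM_\sO\approx\E$.
\end{prop}

\begin{proof}
The homotopy $(\theta,(1-s)\sigma+s\sigma_\theta)$, $s\in[0,1]$, retracts
$\sM_{\sO\cap\Om}$ onto a copy of $\sO\cap\Om$. By Theorem~\ref{T:PH}, it remains
to show that any compact $X\subset\sM_\sO$ can be deformed within $\sM_\sO$ into
$\sM_{\sO\cap\Om}$.

The curves to be avoided have $\theta\equiv0$, so they are real-valued. The real
$C^r$ functions $\beta$ with $\beta=\dot\beta=0$ at both endpoints form an
infinite-dimensional space, in which compact sets have empty interior. Hence
there are arbitrarily small such $\beta$ with $\beta\ne-\im\ga$ for all
$\ga\in X$. Then $\ga+is\beta$, $s\in[0,1]$, is the required deformation.
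\end{proof}

\section{Realizable arguments}\label{S:realizable}

In \S\S\ref{S:realizable}--\ref{S:components} we assume that $\ka_1<0<\ka_2$ and
$\theta_1\ge0$. The second assumption is harmless, because reflection in the
real axis replaces $(\ka_1,\ka_2,\theta_1)$ by $(-\ka_2,-\ka_1,-\theta_1)$ and
conjugates $\hat q$.

For a continuous $\theta$ with range $[m,M]$, $m<M$, let $K(\theta)=K(m,M)$ be
the interior of the convex cone generated by the vectors $e^{i\theta(t)}$. Thus
\[
  K(m,M)=\begin{cases}
    \{de^{i\vphi}: d>0,\ m<\vphi<M\} & \text{if } M-m\le\pi,\\
    \C & \text{if } M-m>\pi.
  \end{cases}
\]
We shall use that $K+\overline K\subset K$ for any such cone.

\begin{lem}\label{L:cone}
$K(\theta)$ is the set of integrals $\int_0^1ve^{i\theta}\,dt$ with $v$
continuous and positive.
\end{lem}

\begin{proof}
These integrals form a convex cone. It is open, because the linear map
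$v\mapsto\int_0^1ve^{i\theta}\,dt$ from $C^0[0,1]$ to $\C$ is onto.
Concentrating $v$ near single points shows that its closure is
$\overline{K(\theta)}$. An open convex set is the interior of its closure.
\end{proof}

Write $x^\pm=\max\{\pm x,0\}$. If at least one bound is finite, set
\[
  a=\frac{q+i\rho_1(z-1)}{\rho_2-\rho_1}=\frac{\hat q+i-iz}{2},
  \qquad
  F(\theta)=\int_0^1\dot\theta^+e^{i\theta}\,dt .
\]

\begin{prop}\label{P:criterion}
A nonconstant $\theta\in\Theta$ is realizable if and only if
\[
  a-F(\theta)\in K(\theta).
\]
If both bounds are infinite, this condition is to be replaced by
$q\in K(\theta)$.
\end{prop}

\begin{proof}
The last assertion is Lemma~\ref{L:cone}. In the other case
$\rho_1\le0\le\rho_2$ and $\rho_1\neq\rho_2$. The inequalities in
\eqref{E:system} say that $\sigma>\max\{\rho_1\dot\theta,\rho_2\dot\theta\}$, or
equivalently that
\begin{equation}\label{E:slack}
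  \sigma=\rho_1\dot\theta+(\rho_2-\rho_1)(\dot\theta^++v)
  \quad\text{with } v>0.
\end{equation}
Since $\int_0^1\dot\theta e^{i\theta}\,dt=-i(z-1)$, the equation in
\eqref{E:system} becomes
\begin{equation}\label{E:a}
  a=\int_0^1(\dot\theta^++v)e^{i\theta}\,dt .
\end{equation}
Now apply Lemma~\ref{L:cone}.
\end{proof}

\begin{cor}\label{C:reparam}
Every diffuse $\theta\in\Theta$ is realizable. If $\la\colon[0,1]\to[0,1]$ is
smooth, nondecreasing and onto, then $\theta\mapsto\theta\circ\la$ is homotopic
to the identity through maps $\Om\to\Om$ that preserve the range of each
function.
\end{cor}

\begin{proof}
For diffuse $\theta$ we have $K(\theta)=\C$. Composing $\theta$ with
$t\mapsto(1-s)t+s\la(t)$ changes neither $F(\theta)$ nor $K(\theta)$.
\end{proof}

To compute with $F$, define
\[
  f(\alpha,\beta)=\int_\alpha^\beta e^{it}\,dt\ \text{ if }\alpha\le\beta,
  \qquad f(\alpha,\beta)=0\ \text{ if }\alpha>\beta.
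\]
This is the contribution to $F(\theta)$ of an interval on which $\theta$ moves
monotonically from $\alpha$ to $\beta$. On an arbitrary interval $[t_0,t_1]$,
\begin{equation}\label{E:excess}
  \int_{t_0}^{t_1}\dot\theta^+e^{i\theta}\,dt
  =f\big(\theta(t_0),\theta(t_1)\big)+\int_{t_0}^{t_1}ue^{i\theta}\,dt
  \quad\text{for some } u\ge0.
\end{equation}
Indeed, one can take $u=\dot\theta^-$ if $\theta(t_0)\le\theta(t_1)$, and
$u=\dot\theta^+$ otherwise.

\section{Topology of $\sU_c$}\label{S:condensed}

In this section at least one bound is finite.

\begin{prop}\label{P:condensed}
The set $\Om_c$ is empty or contractible.
\end{prop}

At time $s$ of the contraction, the part of the curve over $[0,s]$ will be
replaced by an arc, a segment and another arc. The next lemma finds the
direction $\mu$ of the segment and, up to a constant factor, its length $\ell$.
For $\theta\in\Om_c$, let $v>0$ correspond to $\sigma_\theta$ under
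\eqref{E:slack}; it depends continuously on $\theta$ in the uniform norm. Put
\[
  a_s=\int_0^s(\dot\theta^++v)e^{i\theta}\,dt,
  \qquad I_s=\theta([0,s])\qquad(0\le s\le1).
\]
By \eqref{E:a}, $a_1=a$.

\begin{lem}\label{L:mu}
For each $(\theta,s)\in\Om_c\times[0,1]$ there are unique $\mu\in I_s$ and
$\ell\in\R$ with
\[
  a_s=f(0,\mu)+\ell e^{i\mu}+f(\mu,\theta(s)).
\]
They are continuous functions of $(\theta,s)$. Moreover, $\mu=\ell=0$ for $s=0$,
$\ell>0$ for $s>0$, and for $s=1$ neither depends on $\theta$.
\end{lem}

\begin{proof}
For $s=0$ we must have $\mu=\ell=0$. Let $s>0$ and $I_s=[m,M]$. We seek the zeros
in $I_s$ of $h=\im g$, where
\[
  g(\mu)=e^{-i\mu}\big[a_s-f(0,\mu)-f(\mu,\theta(s))\big].
\]
Given $\mu\in I_s$, split $[0,s]$ at a time when $\theta=\mu$ and apply
\eqref{E:excess} to both parts. This gives
\[
  g(\mu)e^{i\mu}=\int_0^sue^{i\theta}\,dt\quad\text{for some } u\ge v>0.
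\]
Thus $h(\mu)=\int_0^su\sin(\theta-\mu)\,dt$. As $M-m<\pi$, we get
$h(m)\ge0\ge h(M)$, so $h$ has a zero in $I_s$. At any such zero the real number
$\ell=g(\mu)$ is positive, because $e^{i\mu}$ and all the vectors
$e^{i\theta(t)}$, $t\le s$, have positive inner product with $e^{i(m+M)/2}$.

The function $\mu\mapsto f(0,\mu)+f(\mu,\theta(s))$ is continuous and piecewise
smooth, and its derivative is a real multiple of $e^{i\mu}$. Hence $h$ is $C^1$,
with
\[
  h'=-\re g.
\]
So $h'<0$ at every zero of $h$ in $I_s$, and therefore there is only one such
zero. The function $\mu(\theta,s)$ is bounded and has a closed graph, so it is
continuous, and then so is $\ell$.

For $s=1$ the function $g$ does not depend on $\theta$. The intervals $I_1$ of
the various $\theta\in\Om_c$ all contain $0$, so their union is an interval. On
it we again have $h'<0$ at every zero of $h$, so again there is only one zero.
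\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:condensed}]
Choose smooth nondecreasing functions $\la_1,\la_2,\la_3\colon[0,1]\to[0,1]$
which rise from $0$ to $1$ during the first, third and fourth quarters of
$[0,1]$, respectively. Choose a smooth $\xi$, supported in the second quarter,
which moves monotonically from $0$ to $-1$, then to $1$, then back to $0$. With
$\mu,\ell$ as in Lemma~\ref{L:mu}, set
$\delta=\frac13\min\{\ell,\pi-\omega(\theta)\}$ and
\[
  \theta^s=\mu\la_1+\delta\xi+(\theta(s)-\mu)\la_2
  +\big[\theta\circ\big(s+(1-s)\la_3\big)-\theta(s)\big].
\]
Thus $\theta^s$ goes from $0$ to $\mu$, oscillates once about $\mu$, goes to
$\theta(s)$, and then follows $\theta|_{[s,1]}$. It is an element of $\Theta$
which depends continuously on $(\theta,s)$. It is condensed, since
$\omega(\theta^s)\le\omega(\theta)+2\delta<\pi$.

The oscillation contributes $f(\mu-\delta,\mu+\delta)=2e^{i\mu}\sin\delta$ to
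$F(\theta^s)$. By \eqref{E:a} and Lemma~\ref{L:mu},
\[
  a-F(\theta^s)=(\ell-2\sin\delta)\,e^{i\mu}+\int_s^1ve^{i\theta}\,dt .
\]
Let $s>0$. Then $\ell>2\sin\delta$, and $\mu$ is interior to the range of
$\theta^s$ because $\delta>0$. So the first term lies in $K(\theta^s)$, and the
second lies in its closure. By Proposition~\ref{P:criterion},
$\theta^s\in\Om_c$.

For $s=0$ we obtain the map $\theta\mapsto\theta\circ\la_3$, which is homotopic
to the identity of $\Om_c$ by Corollary~\ref{C:reparam}. For $s=1$ we obtain
\[
  \theta^1=\mu\la_1+\delta\xi+(\theta_1-\mu)\la_2,
\]
in which only $\delta$ depends on $\theta$. The computation above shows that this
function stays in $\Om_c$ if $\delta$ is replaced by any smaller positive number.
Hence all the $\theta^1$ lie in one line segment contained in $\Om_c$.
\end{proof}

\section{Topology of $\sU_d$}\label{S:diffuse}

\begin{prop}\label{P:diffuse}
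The set $\Om_d$ is nonempty and contractible. So is $\Om$, if $\theta_1\ge\pi$ or
if both bounds are infinite.
\end{prop}

\begin{proof}
Let $\la\colon[0,1]\to[0,1]$ be smooth, nondecreasing and onto, with $\la=0$ on
$[0,\frac12]$. Let $\beta$ be smooth and supported in $(0,\frac12)$, with range
$[-2\pi,0]$. By Corollary~\ref{C:reparam} we may first deform $\theta$ to
$\theta\circ\la$. Then apply in turn the homotopies
\[
  \theta\circ\la+s\beta
  \qquad\text{and}\qquad
  (1-s)\,\theta\circ\la+s\theta_1\la+\beta\qquad(s\in[0,1]).
\]
The second one consists of diffuse, hence realizable, functions. It ends at
$\theta_1\la+\beta$ for every $\theta$.

The first one adds $[-2\pi s,0]$ to the range of $\theta$. If $\theta$ is
diffuse, it therefore stays in $\Om_d$. If $\theta_1\ge\pi$, it lies in $\Om_d$
for all $s>0$, whatever $\theta\in\Om$ may be. If both bounds are infinite, it
preserves the condition $q\in K(\theta)$.
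\end{proof}

The next lemma is needed only for conditions (v) and (vi).

\begin{lem}\label{L:eight}
An eight can be attached to every curve of $\sM$.
\end{lem}

\begin{proof}
Cut $[0,1]$ at $\frac12$ and insert an interval $J$. Extend $\theta$ and $\sigma$
across $J$ as $C^{r-1}$ functions, so that $\theta|_J$ is diffuse and the
inequalities in \eqref{E:system} hold. This is possible because they only bound
$\sigma$ from below. The integrals $\int_Jbe^{i\theta}\,dt$, with $b\ge0$ smooth
and supported in the interior of $J$, form a convex cone which is dense in $\C$,
hence equal to $\C$. Add such a $b$ to $\sigma$ to make
$\int_J\sigma e^{i\theta}\,dt=0$, and rescale the time interval.
\end{proof}

\section{Critical curves}\label{S:critical}

In this section at least one bound is finite and $0\le\theta_1<\pi$.

\begin{prop}\label{P:boundary}
If $\Om$ contains a critical function, then $\Om$ is connected.
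\end{prop}

\begin{proof}
Let $\theta\in\Om$ be critical, and let $\eta(t)=\theta_1t$. The amplitude is a
convex function on $\Theta$, and $\omega(\eta)<\pi=\omega(\theta)$. So
$\eta+s(\theta-\eta)$ is condensed for $0\le s<1$ and diffuse for $s>1$. Since
$\Om$ is open, $\theta$ lies in the closures of both $\Om_c$ and $\Om_d$. Thus
these closures, taken in $\Om$, meet and cover $\Om$. They are connected by
Propositions \ref{P:condensed} and \ref{P:diffuse}.
\end{proof}

\subsection*{Existence of condensed and critical curves}

\begin{lem}\label{L:range}
Let $m\le0\le\theta_1\le M$ and $m<M$. Some $\theta\in\Om$ has range $[m,M]$ if
and only if
\[
  a-f(m,M)\in K(m,M).
\]
\end{lem}

\begin{proof}
A function which moves monotonically from $0$ to $m$, then to $M$, then to
$\theta_1$ has $F(\theta)=f(m,M)$. By Proposition~\ref{P:criterion}, the
condition is sufficient.

Conversely, let $\theta\in\Om$ have range $[m,M]$. Split $[0,1]$ at a minimum
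point and at a maximum point of $\theta$, and apply \eqref{E:excess} to the three
parts. The three $f$-terms add up to $f(m,M)$ if the minimum comes first, and to
$f(m,M)+f(0,\theta_1)$ otherwise. In both cases
$F(\theta)-f(m,M)\in\overline{K(m,M)}$. Add to this the vector
$a-F(\theta)\in K(m,M)$.
\end{proof}

Note that $f(\psi-\alpha,\psi+\alpha)=2e^{i\psi}\sin\alpha$ for $\alpha\geq0$.
Taking $\alpha=\frac\pi2$ in the lemma, we find that $\Om$ contains a critical
function if and only if
\begin{equation}\label{E:critical}
  \gen{a,e^{i\psi}}>2\quad\text{for some }
  \psi\in\big[\theta_1-\tfrac\pi2,\tfrac\pi2\big].
\end{equation}

\begin{prop}\label{P:region}
The set $\Om$ contains a condensed function and no critical function if and only
if $\hat q\in R(\theta_1)$.
\end{prop}

\begin{proof}
The condition $\hat q\in R(\theta_1)$ means that $a=de^{i\vphi}$ with
\begin{equation}\label{E:polar}
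  \theta_1-\tfrac\pi2<\vphi<\tfrac\pi2,\qquad
  2\max\{\sin\vphi,\,\sin(\theta_1-\vphi)\}<d\le2.
\end{equation}
Assume this. Then \eqref{E:critical} fails, since $d\le2$. Choose $\alpha$ with
$\max\{\vphi,\theta_1-\vphi\}<\alpha<\frac\pi2$ and $2\sin\alpha<d$. For
$[m,M]=[\vphi-\alpha,\vphi+\alpha]$ we have
$a-f(m,M)=(d-2\sin\alpha)e^{i\vphi}\in K(m,M)$. So Lemma~\ref{L:range} provides a
condensed function.

Conversely, suppose that \eqref{E:critical} fails and that $[m,M]$ is the range
of an element of $\Om_c$. By Lemma~\ref{L:range}, $a\in K(m,M)$, so
$a=de^{i\vphi}$ with $d>0$ and $m<\vphi<M$. The inner product of $a-f(m,M)$ with
$-ie^{iM}$, an inner normal of $K(m,M)$, is positive. As $0\le M\le M-m<\pi$,
this gives
\begin{equation}\label{E:support}
  d\sin(M-\vphi)>1-\cos(M-m)\ge1-\cos M.
\end{equation}
Now $1-\cos M\ge\cos(M-2\vphi)-\cos M=2\sin\vphi\,\sin(M-\vphi)$, so
$d>2\sin\vphi$. If $\vphi\ge\frac\pi2$, then $\cos M<0$ and
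$\sin(M-\vphi)\le|\cos M|\sin\vphi$. In that case \eqref{E:support} yields
$d\sin\vphi>2$, which is \eqref{E:critical} with $\psi=\frac\pi2$. Hence
$\vphi<\frac\pi2$.

The other inner normal, $ie^{im}$, gives
$d\sin(\vphi-m)>1-\cos(\theta_1-m)$. This is \eqref{E:support} with $(\vphi,M)$
replaced by $(\theta_1-\vphi,\theta_1-m)$. The same reasoning, with
$\psi=\theta_1-\frac\pi2$, shows that $d>2\sin(\theta_1-\vphi)$ and
$\theta_1-\vphi<\frac\pi2$. Finally, the failure of \eqref{E:critical} at
$\psi=\vphi$ gives $d\le2$. This proves \eqref{E:polar}.
\end{proof}

\section{Components for $\ka_1\ka_2<0$}\label{S:components}

\begin{proof}[Proof of parts \textup{(b)} and \textup{(c)} of the theorem]
Proposition~\ref{P:reduction} turns Propositions \ref{P:condensed} and
\ref{P:diffuse} into part (b) and the assertions of (c) about $\sU_c$ and
$\sU_d$. It also shows that $\sM$ has a condensed element if and only if $\Om$
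does. The same is true of critical elements, by Lemma~\ref{L:section}. So
(ii)$\Leftrightarrow$(iii) is Proposition~\ref{P:region}.

If there is a critical curve, then $\sM$ is connected, by Propositions
\ref{P:boundary} and \ref{P:reduction}. If there is none, then $\sM$ is the
disjoint union of the open sets $\sU_c$ and $\sU_d$, and it is disconnected
exactly when $\sU_c\ne\emptyset$. This proves (i)$\Leftrightarrow$(iii) and
identifies the components.

A condensed curve is embedded, because $\gen{\dot\ga,e^{i\vphi}}>0$ when $\vphi$
is the midpoint of the range of $\theta$. A curve with an eight attached is not
embedded. In view of Lemma~\ref{L:eight}, (iii) therefore implies (iv), (v) and
(vi), and each of these implies (i).
\end{proof}

\section{Components for $\ka_1\ka_2\ge0$}\label{S:convex}

\begin{proof}[Proof of part \textup{(a)} of the theorem]
After a reflection we may assume that $\ka_1\ge0$. Then $\Om$ is contained in the
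convex set $\Theta^+=\{\theta\in\Theta:\dot\theta>0\}$. Suppose that
$(\theta,\sigma)$ satisfies \eqref{E:system}, and let $\eta\in\Theta^+$. Then
$\la=\theta^{-1}\circ\eta$ is a $C^1$ diffeomorphism of $[0,1]$, and the pair
$(\eta,(\sigma\circ\la)\dot\la)$ also satisfies \eqref{E:system}. So $\Om$ is
empty or equal to $\Theta^+$, and Proposition~\ref{P:reduction} applies.

It remains to show that $\Om\ne\emptyset$ for all large $\theta_1$ with
$e^{i\theta_1}=z$. Fix $\rho$ with $1/\rho\in(\ka_1,\ka_2)$. Take
$\theta(t)=\theta_1t$ and $\sigma=\rho\theta_1+\gen{\zeta,e^{i\theta}}$, where
$\zeta\in\C$. Then
\[
  \int_0^1\sigma e^{i\theta}\,dt
  =\rho(i-iz)+\frac\zeta2+\frac{\bar\zeta}2\int_0^1e^{2i\theta_1t}\,dt .
\]
The last integral tends to $0$ as $\theta_1\to\infty$. Hence, for large
$\theta_1$, the left side equals $q$ for some $\zeta$ that is bounded
independently of $\theta_1$. Then $\sigma/\dot\theta\to\rho$ uniformly, so
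\eqref{E:system} holds for all large $\theta_1$.
\end{proof}

\section{Curves on complete flat surfaces}\label{S:flat}

Let $S$ be a connected complete flat surface, and let $u,v$ be unit tangent
vectors to $S$. Define $\sC S_{\ka_1}^{\ka_2}(u,v)$ as in the plane, using
geodesic curvature. If $S$ is not orientable, assume that $\ka_1=-\ka_2$. By the
Killing--Hopf theorem \cite{Hopf}, there is a locally isometric covering
$\C\to S$, which we take to preserve orientation if $S$ is oriented. Let $\pr$ be
the induced map of unit tangent bundles, and fix $P\in\pr^{-1}(u)$.

Lifting curves with initial frame $P$ respects the curvature bounds and the $C^r$
topology. The final frame of the lift is locally constant, since $\pr^{-1}(v)$
is discrete. As in \cite[\S8]{SZ1}, we obtain the following.

\begin{cor}
The space $\sC S_{\ka_1}^{\ka_2}(u,v)$ is homeomorphic to the topological sum of
the spaces $\sC_{\ka_1}^{\ka_2}(P,Q;\theta_1)$, over all $Q\in\pr^{-1}(v)$ and
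all compatible $\theta_1$. Its components are therefore those given by the
theorem, and there are infinitely many of them.\qed
\end{cor}

\section{Final remarks}\label{S:final}

\subsection*{Curves with square-integrable curvature}
In \cite{SZ1} the theorem is proved first for an auxiliary space $\sL$. We had no
need of it, but for completeness we recover that version too.

Fix increasing smooth diffeomorphisms $\phi\colon\R\to(0,\infty)$ and
$\chi\colon\R\to(\ka_1,\ka_2)$ with bounded derivatives; \cite{SZ1} makes a
particular choice. A point $x=(x_1,x_2)$ of $\E=L^2[0,1]\times L^2[0,1]$
determines
\[
  \sigma=\phi\circ x_1,\quad \ka=\chi\circ x_2,\quad
  \theta(t)=\int_0^t\sigma\ka,\quad \ga(t)=\int_0^t\sigma e^{i\theta}.
\]
Let $G(x)=(\ga(1),\theta(1))\in\C\times\R$ and $\sL=G^{-1}(q,\theta_1)$. Then
$\sM$ is identified with $\sL\cap\F$, carrying the topology of
$\F=C^{r-1}[0,1]\times C^{r-2}[0,1]$. We use a theorem of McCord
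\cite[Theorem~6]{McCord}: a continuous map which restricts to a weak homotopy
equivalence over each member of a basis of the target is a weak homotopy
equivalence.

\begin{prop}
The theorem holds with $\sL$ in place of $\sM$.
\end{prop}

\begin{proof}
The map $G$ is continuous. Its derivative in the direction $y=(y_1,y_2)$ is
\[
  dG_x(y)=\int_0^1\Big[\sigma_y\,(e^{i\theta},0)
  +(\ka\sigma_y+\sigma\ka_y)\big(i\ga(1)-i\ga,\,1\big)\Big]dt,
\]
where $\sigma_y=\phi'(x_1)y_1$ and $\ka_y=\chi'(x_2)y_2$. By dominated
convergence, it is continuous in $x$. Suppose that $(\zeta,c)$ is orthogonal to
the image of $dG_x$. Varying $y_2$ gives $\gen{\zeta,i\ga(1)-i\ga}+c\equiv0$,
whence $\gen{\zeta,ie^{i\theta}}\equiv0$. Varying $y_1$ then gives
$\gen{\zeta,e^{i\theta}}\equiv0$. So $\zeta=0$ and $c=0$, and $dG_x$ is onto.

Let $x\in\sL$. Since $\F$ is dense, $dG_x$ is invertible on some
three-dimensional subspace $V\subset\F$. By the implicit function theorem with a
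continuous parameter, near $x$ the set $\sL$ is the graph of a continuous map
$B\to V$, where $B$ is an arbitrarily small open ball in $V^\perp$. The part of
$\sM$ in this graph is homeomorphic to the nonempty convex set $B\cap\F$. Thus
$\sL$ is a topological Hilbert manifold, with a basis of contractible open sets
that meet $\sM$ in contractible sets.

By McCord's theorem, $\sU\cap\sM\to\sU$ is a weak homotopy equivalence for every
open $\sU\subset\sL$. Apply this to $\sL$ and to its sets of condensed and of
diffuse curves, and use Theorem~\ref{T:PH}. Finally, the necessity of
\eqref{E:critical} was derived using only that $\theta$ is absolutely continuous
and that $v$ is integrable and positive almost everywhere. So $\sL$ contains a
critical curve if and only if $\sM$ does. The equivalences in (c) now follow as
in \S\ref{S:components}; in $\sL$, an eight is attached by plain concatenation.
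\end{proof}

\subsection*{Related results not reproved here}
We have not treated the variant with curvature in a closed interval, which is
outlined in \cite[\S9]{SZ1} in connection with Dubins' conjectures. Nor have we
computed the homotopy type of $\sM$ in the connected case of (c). That is the
subject of the sequel \cite{SZ2}, where spheres of every positive dimension are
shown to occur.

\end{document}
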